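\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\rg}{\mathrm g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Monopole--antimonopole pairs on closed $3$-manifolds]{Monopole--antimonopole pairs for the $SU(2)$ Yang--Mills--Higgs functional on closed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

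\begin{abstract}
For a coupling constant $\lambda>0$ and small $\ep>0$, we construct irreducible critical points of the $SU(2)$ Yang--Mills--Higgs energy
\[
\cY_\ep(\nabla,\Phi)=\int_M\Big(\ep^2|F_\nabla|^2+|\nabla\Phi|^2+\frac{\lambda}{4\ep^2}(1-|\Phi|^2)^2\Big)\vol_g
\]
on every closed, oriented Riemannian $3$-manifold. Cheng, Fadel and Lara obtained such critical points when $b_1(M)=0$. Our first family has $\ep^{-1}\cY_\ep=2m_\lambda+O(\ep)$, where $m_\lambda\in[8\pi,\sqrt{21}\pi^2]$ is the least energy of a charged configuration on $\RR^3$. It concentrates at two distinct points, which carry charges $1$ and $-1$ and are in Coulomb equilibrium. A second family has a non-empty blow-up set and an arbitrarily prescribed limiting harmonic $1$-form. This answers a question of the same authors. We also show that the number of irreducible critical points tends to infinity as $\ep\to0$.
\end{abstract}

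\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M^3,g)$ is a closed, connected, oriented Riemannian manifold and $\lambda>0$ is fixed. All $SU(2)$-bundles over $M$ are trivial, so a \emph{configuration} is a pair $u=(\nabla,\Phi)$, where $\nabla=d+A$ for an $\mathfrak{su}(2)$-valued $1$-form $A$, and $\Phi:M\to\mathfrak{su}(2)$. With the inner product $\ip{a,b}=-2\tr(ab)$, the \textbf{Yang--Mills--Higgs energy} is
\[
\cY_\ep(u)=\int_M e_\ep(u)\vol_g,\qquad e_\ep(u)=\ep^2|F_\nabla|^2+|\nabla\Phi|^2+\frac{\lambda}{4\ep^2}(1-|\Phi|^2)^2 .
\]
By a \emph{solution} we mean a smooth finite-energy solution of its Euler--Lagrange equations
\begin{equation}\label{eq:EL}
\ep^2d_\nabla^*F_\nabla=[\nabla\Phi,\Phi],\qquad \nabla^*\nabla\Phi=\frac{\lambda}{2\ep^2}(1-|\Phi|^2)\Phi .
\end{equation}
A solution is \emph{irreducible} if $\nabla\Phi\not\equiv0$. Its energy and charge measures are
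\[
\mu_\ep=\ep^{-1}e_\ep\vol_g,\qquad \kappa_\ep=2\ip{F_\nabla\wedge\nabla\Phi}.
\]

Cheng, Fadel and Lara \cite[Theorems 1.1 and 1.3]{CFL} found, for small $\ep$, solutions with
\begin{equation}\label{eq:CFL}
C_0\min\{1,\lambda\}\leqslant\ep^{-1}\cY_\ep\leqslant\Lambda_M\max\{1,\lambda\},
\end{equation}
and showed that these are irreducible when $b_1(M)=0$. They also proved \cite[Theorem 1.6]{CFL} that any sequence of solutions with $\ep\to0$ and $\ep^{-1}\cY_\ep$ bounded has a subsequence along which
\begin{equation}\label{eq:limit}
\mu_\ep\rightharpoonup|h|^2\vol_g+\sum_{x\in S}\Theta(x)\delta_x .
\end{equation}
Here $S$ is finite, $\Theta>0$, and $h$ is the limit of the harmonic parts $h_\ep$ of the $1$-forms $\ep^{1/2}\ip{*F_\nabla,\Phi}$. They ask \cite[Remark 5.9]{CFL} whether irreducible solutions exist when $b_1(M)\neq0$, and whether one can have both $h\neq0$ and $S\neq\emptyset$. The charges of their bubbles are left undetermined \cite[Remark 1.8]{CFL}.

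\subsection{Statements}

A finite-energy configuration on $\RR^3$ has an integer charge $k=\frac1{4\pi}\int\ip{F_\nabla\wedge\nabla\Phi}$. Let
\[
m=m_\lambda:=\inf\{\cY_1(u):u\text{ is a }W^{1,2}_{\rm loc}\text{ configuration on }\RR^3\text{ with }k(u)\neq0\}.
\]
By Lemma~\ref{lem:m}, $8\pi\leqslant m_\lambda\leqslant\sqrt{21}\,\pi^2$ for all $\lambda$. Next, let $G$ be the Green function of $(M,g)$. Hadamard's parametrix \cite[\S17.4]{Ho} gives, near the diagonal,
\begin{equation}\label{eq:Had}
G(x,x')=\frac{U(x,x')}{4\pi\dist(x,x')}+\mathcal R(x,x'),\qquad U=1+O(\dist^2),
\end{equation}
with $U$ and $\mathcal R$ smooth and symmetric. The \textbf{renormalized energy} of two points $p\neq q$ is
\[
W(p,q):=\mathcal R(p,p)+\mathcal R(q,q)-2G(p,q).
\]

\begin{thm}[Monopole--antimonopole pairs]\label{thm:pair}
For every $(M,g)$ and $\lambda>0$ there are $\ep_0,C>0$ and irreducible solutions $u_\ep$ of \eqref{eq:EL}, for $0<\ep<\ep_0$, such that
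\[
|\ep^{-1}\cY_\ep(u_\ep)-2m_\lambda|\leqslant C\ep .
\]
Every sequence $\ep\to0$ has a subsequence along which the following hold, for some points $p\neq q$.
\begin{enumerate}
\item[(a)] $\mu_\ep\rightharpoonup m_\lambda(\delta_p+\delta_q)$ and $\kappa_\ep\rightharpoonup8\pi(\delta_p-\delta_q)$. The bubbles at $p$ and $q$ attain $m_\lambda$ and have charges $1$ and $-1$.
\item[(b)] There is a harmonic $1$-form $h_0$ such that, locally uniformly on $M\setminus\{p,q\}$,
\[
\ip{*F_{\nabla_\ep},\Phi_\ep}\to h_0-4\pi\,d\big(G(\cdot,p)-G(\cdot,q)\big).
\]
\item[(c)] $2\pi\,d_pW=h_0(p)$ and $2\pi\,d_qW=-h_0(q)$. In particular, $(p,q)$ is a critical point of $W$ if $b_1(M)=0$.
\end{enumerate}
\end{thm}

Thus the hypothesis $b_1(M)=0$ is removed, and \eqref{eq:CFL} is replaced by an exact limit. This limit does not depend on $M$ and lies between $50$ and $91$ for all $\lambda$. It is the least possible for a family with non-zero limiting charge measure, by Corollary~\ref{cor:neutral}(a). No symmetry, genericity or non-degeneracy is assumed. The next result answers the second question above.

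\begin{thm}[Prescribed harmonic part]\label{thm:harm}
Given $\Lambda_0\geqslant0$ there are $\delta,\ep_0,C>0$ with the following property. For each $\ep<\ep_0$ and each harmonic $1$-form $h$ with $\|h\|_{L^2}^2\leqslant\Lambda_0$, there is an irreducible solution with
\[
\|h_\ep-h\|_{L^2}\leqslant C\ep^{1/2},\qquad \delta\leqslant\ep^{-1}\cY_\ep-\|h\|_{L^2}^2\leqslant2m_\lambda-\delta .
\]
For fixed $h$ these solutions satisfy $\kappa_\ep\rightharpoonup0$, and along subsequences they satisfy \eqref{eq:limit} with this $h$ and with $S\neq\emptyset$.
\end{thm}

Letting $h$ vary, we obtain at least $c\,\ep^{-b_1(M)/2}$ gauge classes of irreducible solutions with $\ep^{-1}\cY_\ep<2m_\lambda+1$. There is also a multiplicity result valid for all $M$.

\begin{thm}[Multiplicity]\label{thm:many}
For each $J\in\mathbb N$ there are $\Lambda_J,\ep_J>0$ such that for $\ep<\ep_J$ there are $J$ irreducible solutions with distinct energies, all satisfying $\ep^{-1}\cY_\ep\leqslant\Lambda_J$.
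\end{thm}

Our thresholds for $\ep$ come from compactness arguments and may depend on $\lambda$, unlike the threshold for \eqref{eq:CFL}. We do not claim that our solutions lie at the min-max level used in \cite{CFL}.

\subsection{Context}

On $\RR^3$, Taubes \cite{Ta} obtained a non-minimal solution of charge zero for $\lambda=0$ from a loop of monopole--antimonopole pairs with varying relative phase. Sibner and Talvacchia \cite{ST} treated all $\lambda>0$. Theorem~\ref{thm:harm} places Taubes' loop in a large background flux. The loop, and the use of attraction to stay below the energy of two monopoles, are his ideas. The analogous problem of concentration when $b_1\neq0$ was solved for the Ginzburg--Landau equations by Stern \cite{St}.

After \cite{CFL}, the closest existence result on closed manifolds is that of Badran \cite{Ba}, who glues 't~Hooft--Polyakov monopoles along non-degenerate minimal submanifolds of codimension three. He assumes $\dim M\geqslant4$, $b_1(M)=0$ and small coupling, the last in order to have a non-degenerate model monopole. For the first-order equations with $\lambda=0$, Esfahani \cite{Es} constructed singular monopoles on rational homology spheres, and Fadel \cite{Fa} studied abelian limits with Dirac singularities on asymptotically conical manifolds.

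Several other ideas below have precedents. Proposition~\ref{prop:dec} is a concentration-compactness statement related to the $\Gamma$-convergence theorem of Parise, Pigati and Stern \cite{PPS}. Smoothing by an auxiliary minimization is used in \cite{AB}, and integrality of the charge is due to Groisser \cite{Gr}. The function $s$ in \eqref{eq:s} is modeled on the minimal connection of \cite{BCL}. The families behind Theorem~\ref{thm:pair} are sweepouts by $0$-cycles in the sense of Almgren \cite{Al}, and part (c) parallels the vanishing gradient property of \cite{BBH}. Theorem~\ref{thm:many} combines odd min-max families, as in \cite{GG}, with the test configurations of \cite{PS,CFL}.

The main difficulty in Theorem~\ref{thm:pair} is that a critical value near $2m_\lambda$ does not determine the shape of the critical point, since the pair could collapse to a neutral bubble. We exclude this by showing that at large bounded separation the Coulomb force keeps the gradient away from zero.

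\subsection{Notation and conventions}\label{sec:not}

We work on $M_\ep:=(M,\ep^{-2}g)$, where $\ep^{-1}\cY_\ep$ becomes
\[
Y(u)=\int e(u),\qquad e(u)=|F|^2+|\nabla\Phi|^2+\tfrac\lambda4(1-|\Phi|^2)^2 .
\]
The letter $N$ denotes either $M_\ep$ with $\ep$ small, or $\RR^3$, in which case $\ep:=0$. Distances, balls and the $L^2$-norm $\|\cdot\|$ refer to $N$, and $\Delta\geqslant0$. Constants $c,C>0$ may depend on $M$, $\lambda$ and an energy bound $\Lambda$, but not on $\ep$.

Set $\beta=\ip{F,\Phi}$ and $\kappa=2\,d\beta$, so that $|\kappa|\leqslant e$. The \emph{separation} of $u$ is
\begin{equation}\label{eq:s}
s(u):=\sup\Big\{\int_Nf\kappa:\ f\text{ is $1$-Lipschitz with compact support}\Big\}.
\end{equation}
Let $H=H(u)$ be the harmonic part of $\beta$, with $H=0$ on $\RR^3$. We norm $H^2(M;\RR)$ by the $L^2(g)$-norm of harmonic representatives, and write $\Gamma$ for the lattice which is the image of $4\pi H^2(M;\ZZ)$. Then $h_\ep=\ep^{1/2}*_gH$. For every harmonic $2$-form,
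\begin{equation}\label{eq:H}
\|H\|^2=\ep\,|[H]|^2,\qquad \sup|H|\leqslant C\ep^{3/2}\|H\|.
\end{equation}

Let $\sigma=-*d|x|^{-1}$ be the solid angle form on $\RR^3\setminus\{0\}$. For a suitable orientation of $\mathfrak{su}(2)\cong\RR^3$, the 't~Hooft form of a unit section $n$ satisfies \cite[II.5]{JT}
\begin{equation}\label{eq:tH}
\omega:=\ip{F,n}-\ip{n,\tfrac12[\nabla n,\nabla n]}=d\ip{A,n}+n^*\sigma .
\end{equation}
We call $u$ \emph{abelian} where $|\Phi|=1$ and $\nabla\Phi=0$. On such a region $F=\beta\otimes\Phi$ and $e=|\beta|^2$. The bundle splits there as $\cL\oplus\cL^{-1}$, and $\beta/4\pi$ represents $c_1(\cL)=\Phi^*[S^2]$. Adding $a\otimes\Phi$ to $\nabla$, with $a$ a real $1$-form, keeps $u$ abelian and changes $\beta$ by $da$.

Let $X$ be the space of $W^{1,2}$ configurations on $M_\ep$, with the smooth Riemannian metric
\[
\|(a,\phi)\|_u^2=\|a\|^2+\|\nabla a\|^2+\|\phi\|^2+\|\nabla\phi\|^2 .
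\]
We use the following known facts.
\begin{enumerate}
\item[(F1)] Weak solutions are smooth after a change of gauge \cite[Chapter V]{JT}. For fixed $\ep$, a sequence in $X$ with $Y$ bounded and $\|dY\|\to0$ subconverges in $X$, modulo gauge, to a solution \cite[Proposition 2.7]{CFL}.
\item[(F2)] If $Y(u)\leqslant\Lambda$, then on each ball of a radius $c(\Lambda)$ there is a gauge with $\|A\|_{W^{1,2}}\leqslant C$. If $Y(u_j)\leqslant\Lambda$ and $\ep_j\to0$, then in normal coordinates about any points $p_j$, a subsequence converges weakly in $W^{1,2}_{\rm loc}(\RR^3)$ modulo gauge \cite{Uh,We}.
\item[(F3)] For a solution with $Y\leqslant\Lambda$, we have $|\Phi|\leqslant1$, and $F$, $\nabla\Phi$ and each of their covariant derivatives are uniformly bounded. There is $\eta>0$ such that, if $C\leqslant\rho\leqslant c/\ep$ and $Y(u;B_{4\rho}(x))\leqslant\eta$, then $1-|\Phi|$ and each $\nabla^i\Phi$, $i\geqslant1$, are $O(e^{-c\rho})$ at $x$, with constants depending on $i$. See \cite[Lemmas 3.7, 3.15, Remark 3.13, Propositions 3.9, 3.16, 3.24]{CFL}.
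\item[(F4)] The Green kernel of the Hodge Laplacian of $N$ has gradient at most $C\dist^{-2}$.
\end{enumerate}
For a solution, the first equation in \eqref{eq:EL} and the Bianchi identity show that $d\beta$ and $d^*\beta$ are bilinear in $F$ and $\nabla\Phi$. So the decay in (F3) applies to them, and also to $[F,\Phi]=d_\nabla\nabla\Phi$.

Let $\varphi_T$ be the downward gradient flow of $Y$ on $X$. It exists for all $T\geqslant0$. Indeed, a trajectory has length at most $(T\,Y(u))^{1/2}$ up to time $T$. By the Kato and Sobolev inequalities, $A$ therefore stays bounded in $L^4$ on bounded time intervals, and then the norms $\|\cdot\|_u$ are uniformly equivalent to a fixed $W^{1,2}$-norm. The flow commutes with gauge transformations and with the involution $(\nabla,\Phi)\mapsto(\nabla,-\Phi)$.

The variation of $\beta$ in the direction $(a,\phi)$ is $d\ip{a,\Phi}+\ip{a\wedge\nabla\Phi}+\ip{F,\phi}$. Since $\int f\kappa=-2\int df\wedge\beta$, a path in $\{Y\leqslant\Lambda\}$ from $u$ to $u'$ satisfies
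\begin{equation}\label{eq:Lip}
|s(u)-s(u')|\leqslant C_1(\Lambda)\cdot\text{length}.
\end{equation}
In particular $s$, like $Y$ and $H$, is continuous and gauge invariant on $X$.

\subsection{Organization}

Section~\ref{sec:conf} describes arbitrary configurations of bounded energy. Section~\ref{sec:est} analyzes solutions consisting of two distant monopoles, and deduces the lower bound on the gradient. Section~\ref{sec:ex} constructs the min-max families and proves the three theorems.

\section{Configurations of bounded energy}\label{sec:conf}

The configurations in this section need not be critical, and their Higgs fields need not be continuous. In \S\ref{sec:smooth} we smooth the Higgs field in order to define degrees. In \S\ref{sec:dec} we show that each non-zero degree costs energy at least $m$.

\subsection{Smoothing the Higgs field}\label{sec:smooth}

Given $u$ with $Y(u)\leqslant\Lambda$, let $\xi$ be the unique minimizer of $\|\nabla(\Phi+\xi)\|^2+\|\xi\|^2$. Define
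\[
\Psi=\Psi(u):=\Phi+\xi,\qquad n:=\Psi/|\Psi|,\qquad K(u):=\{|\Psi|\leqslant\tfrac12\}.
\]
We call $K(u)$ the \emph{core}. The map $u\mapsto\Psi$ is gauge equivariant and odd in $\Phi$.

\begin{lemm}\label{lem:core}
In this setting the following hold.
\begin{enumerate}
\item[(a)] $|\Psi|$ is bounded in $C^{1/2}$ by $C$, and $\Psi:X\to C^0(M;\RR^3)$ is continuous.
\item[(b)] If $K(u)$ contains $I$ points at mutual distance at least $2$, then $Y(u)-\|F\|^2\geqslant cI$.
\item[(c)] The 't~Hooft form of $n$ satisfies $\int_{N\setminus K(u)}|\beta-\omega|\leqslant C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Comparison with $\xi=0$, and the inequality $|1-|\Psi||\leqslant|1-|\Phi|^2|+|\xi|$, give
\begin{equation}\label{eq:Psi}
\|\nabla\Psi\|^2+\|\xi\|^2+\|1-|\Psi|\|^2\leqslant C\big(Y(u)-\|F\|^2\big).
\end{equation}
By Kato's inequality $\Psi$ is bounded in $L^6$ on unit balls, hence in $W^{1,2}$ in the gauges of (F2). In these gauges the equation $\nabla^*\nabla\Psi=-\xi$ yields
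\[
|\Delta\Psi|\leqslant|\xi|+C|A||d\Psi|+C(|DA|+|A|^2)|\Psi|.
\]
The right side is bounded in $L^{3/2}$. On successively smaller balls we get bounds for $\Psi$ in $W^{2,3/2}\subset W^{1,3}$, in $W^{2,7/4}\subset L^\infty$, and in $W^{2,2}\subset C^{1/2}$. If $u_j\to u$ in $X$, the same argument bounds $\Psi(u_j)$ in $W^{2,2}$ in the fixed trivialization. Every limit point solves $(1+\nabla^*\nabla)\Psi=\Phi$, so $\Psi(u_j)\to\Psi(u)$ uniformly. This proves (a).

By (a), $\int_{B_1(x)}(1-|\Psi|)^2\geqslant c$ for $x\in K(u)$, and (b) follows from \eqref{eq:Psi}. Off the core,
\[
|\beta-\omega|\leqslant|F|\big(|\xi|+|1-|\Psi||\big)+C|\nabla\Psi|^2,
\]
which gives (c).
\end{proof}

Suppose that $K(u)$ lies in finitely many open balls $B_\rho(p^i)$ whose doubles are disjoint and embedded. Let $d_i$ be the degree of $n$ on $\partial B_\rho(p^i)$. Let $\chi_i$ be the $\rho^{-1}$-Lipschitz radial cutoff equal to $1$ on $B_\rho(p^i)$ and to $0$ outside $B_{2\rho}(p^i)$.

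\begin{lemm}\label{lem:charge}
Let $f$ be $1$-Lipschitz with compact support, and put $f_i=\chi_i\cdot(f-f(p^i))$. Then, with $C$ independent of $\rho$,
\[
\Big|\int f\kappa-8\pi\sum_id_if(p^i)\Big|\leqslant C+\sum_i\Big|\int f_i\kappa\Big|\leqslant C+2\rho\Lambda .
\]
\end{lemm}

\begin{proof}
The function $\tilde f=f-\sum f_i$ is $3$-Lipschitz and equals $f(p^i)$ on $B_\rho(p^i)$. By Lemma~\ref{lem:core}(c), $\int\tilde f\kappa=-2\int d\tilde f\wedge\beta$ differs by at most $C$ from $-2\int d\tilde f\wedge\omega$. By \eqref{eq:tH} and Stokes' theorem, the latter equals $8\pi\sum d_if(p^i)$. Finally, $|f_i|\leqslant2\rho$ and $|\kappa|\leqslant e$.
\end{proof}

For general Lipschitz $f$ the error is multiplied by $\operatorname{Lip}f$. Taking $f=1$ on $M_\ep$, and slowly varying cutoffs on $\RR^3$, we find that $\sum d_i=0$ on $M_\ep$ and $\sum d_i=k(u)$ on $\RR^3$.

\subsection{Decomposition into bubbles}\label{sec:dec}

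\begin{prop}\label{prop:dec}
Let $u_j$ be configurations on $N_j$ with $Y(u_j)\leqslant\Lambda$ and $\ep_j\to0$. Along a subsequence there are a radius $\rho$ and points $p_j^1,\dots,p_j^I$, with $I\leqslant C(\Lambda)$ and diverging mutual distances, such that $K(u_j)\subset\bigcup_iB_\rho(p_j^i)$. The degrees $d_i$ do not depend on $j$, and $u_j$ has a weak limit $v^i$ about $p_j^i$. Moreover:
\begin{enumerate}
\item[(a)] $k(v^i)=d_i$ and $\sum_iY(v^i)\leqslant\liminf_j\big(Y(u_j)-\|H(u_j)\|^2\big)$.
\item[(b)] If some $d_i\neq0$, then $s(u_j)\to\infty$.
\item[(c)] If all $d_i=0$, then $s(u_j)$ is bounded and $\limsup_js(u_j)\leqslant C(\Lambda)+3\sum_is(v^i)$. If in addition $N_j=M_{\ep_j}$, then $\dist([H(u_j)],\Gamma)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:core}(b), the core is covered by $C(\Lambda)$ balls of radius $2$. Pass to a subsequence along which each distance between centers converges in $[0,\infty]$. Grouping the centers at bounded distance gives $\rho$ and $p_j^i$, and (F2) gives $v^i$. The degrees are bounded by Lemma~\ref{lem:charge}, so we may take them constant.

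About $p^i_j$, the forms $\beta(u_j)$ converge to $\beta(v^i)$ as distributions. Since $|\kappa|\leqslant e$, the measures $\kappa(u_j)$ converge weakly to $\kappa(v^i)$. Apply Lemma~\ref{lem:charge} to a cutoff at scale $R$ about $p_j^i$, and let $j\to\infty$ and then $R\to\infty$. This gives $k(v^i)=d_i$.

Let $\Omega$ be the complement of $\bigcup_iB_R(p_j^i)$. Pair $\beta$ with $H$, and use \eqref{eq:H} together with $|\beta|\leqslant|F|+|F||1-|\Phi||$. We get
\begin{equation}\label{eq:HF}
\|H\|\leqslant\|F\|_{L^2(\Omega)}+C_R\,\ep^{3/2}.
\end{equation}
Lower semicontinuity of the energy on the balls now proves (a).

For (b), apply Lemma~\ref{lem:charge} to $f=\pm(R-\dist(\cdot,p_j^i))_+$ with $R$ large. The assertions about $s$ in (c) also follow from that lemma. Here we use that the $f_i$ are $3$-Lipschitz and range over a precompact subset of $C^0(\overline{B_{2\rho}})$.

Finally, if all $d_i=0$, then $n$ extends across the balls to a continuous map $\tilde n:M\to S^2$. A fixed harmonic $1$-form $\alpha$ has $|\alpha|\leqslant C\ep$ on $M_\ep$. Subtracting differentials of cut-off local potentials, we obtain a cohomologous form $\tilde\alpha=O(\ep)$ which vanishes on the balls and equals $\alpha$ off their doubles. By Lemma~\ref{lem:core}(c) and \eqref{eq:tH},
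\[
\int H\wedge\alpha=\int\beta\wedge\alpha=\int\omega\wedge\tilde\alpha+O(\ep)=\big(\tilde n^*[\sigma]\cup[\alpha]\big)[M]+O(\ep).
\]
Since $\tilde n^*[\sigma]\in\Gamma$, the proof is complete.
\end{proof}

The proof of \eqref{eq:HF} with no balls removed, combined with Lemma~\ref{lem:core}(b), shows that for small $\ep$ and $Y(u)\leqslant\Lambda$,
\begin{equation}\label{eq:gap}
K(u)\neq\emptyset\quad\Longrightarrow\quad Y(u)-\|H(u)\|^2\geqslant c(\Lambda)>0 .
\end{equation}

We claim no novelty for the next lemma, but include its short proof.

\begin{lemm}\label{lem:m}
We have $8\pi\leqslant m\leqslant\sqrt{21}\,\pi^2<16\pi$. The infimum is attained, and each minimizer is, modulo gauge, a solution of charge $\pm1$. Both signs occur.
\end{lemm}

\begin{proof}
Since $|\kappa|\leqslant e$, we have $Y\geqslant8\pi|k|$. For the upper bound take
\[
\Phi=x/|x|,\qquad A=(1-\psi)[d\Phi,\Phi],\qquad \psi(r)=(1+r^2/b^2)^{-1}.
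\]
This configuration is in $W^{1,2}_{\rm loc}$ and has charge $1$. Its energy is
\[
8\pi\int_0^\infty\Big(\psi'^2+\frac{(1-\psi^2)^2}{2r^2}+\psi^2\Big)dr=8\pi\Big(\frac{\pi}{8b}+\frac{13\pi}{64b}+\frac{\pi b}{4}\Big),
\]
which equals $\sqrt{21}\,\pi^2$ for $b=\sqrt{21}/4$.

Apply Proposition~\ref{prop:dec} to a minimizing sequence. Some $d_i$ is non-zero, so $v^i$ is a minimizer. Minimizers are critical, since compactly supported variations preserve $k$. They have $|k|=1$ because $m<16\pi$, and $\Phi\mapsto-\Phi$ reverses the sign.
\end{proof}

\begin{coro}\label{cor:neutral}
Fix $\Lambda$, and consider $u\in X$ with $Y(u)\leqslant\Lambda$.
\begin{enumerate}
\item[(a)] For each $\delta>0$ there is $R$ such that, for small $\ep$, the inequality $Y(u)-\|H(u)\|^2\leqslant2m-\delta$ implies $s(u)\leqslant R$.
\item[(b)] For each $R,\tau>0$ there is $\rho$ such that the following holds for small $\ep$. If $s(u)\leqslant R$, then $\dist([H(u)],\Gamma)<\tau$, and $K(u)$ lies in the interior of at most $C(\Lambda)$ disjoint closed balls of radius at most $\rho$, each of degree zero.
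\end{enumerate}
\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:dec} to a sequence of counterexamples. For (a), note that $\sum d_i=0$, so that one non-zero degree forces a second.
\end{proof}

\section{Asymptotic analysis of pairs}\label{sec:est}

In \S\ref{sec:bal} we show that a distant monopole and antimonopole can be in equilibrium only at a distance comparable to the size of $M$. In \S\ref{sec:layer} we turn this into a bound on the gradient.

We first record a cutoff operation. Where $|\Phi|\geqslant\frac12$, put $\hat\Phi=\Phi/|\Phi|$, and for a cutoff function $\chi$ let
\begin{equation}\label{eq:ab}
u^\chi=\big(\nabla+\chi[\nabla\hat\Phi,\hat\Phi],\ \Phi+\chi(\hat\Phi-\Phi)\big).
\end{equation}
Where $\chi=1$ this is abelian, and $\beta(u^\chi)$ is the 't~Hooft form of $\hat\Phi$. If $F$ and $d\chi$ are bounded, and $1-|\Phi|$, $\nabla\Phi$ and $\nabla^2\Phi$ are exponentially small, then $\beta$ and $e$ change by exponentially small amounts.

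\subsection{The balance of forces}\label{sec:bal}

\begin{prop}\label{prop:bal}
Let $u_j$ be solutions of total charge zero, either all on $\RR^3$ or all on manifolds $M_{\ep_j}$ with $\ep_j\to0$. Suppose that $Y(u_j)\leqslant2m+C\ep_j$ and $s(u_j)\to\infty$. Then the first case does not occur. In the second case, along a subsequence, $Y(u_j)=2m+O(\ep_j)$ and conclusions (a)--(c) of Theorem~\ref{thm:pair} hold.
\end{prop}

\begin{proof}
We pass to subsequences freely and often omit $j$. Constants may depend on the sequence.

\emph{Step 1: pointwise bounds.} In Proposition~\ref{prop:dec}, at least two degrees are non-zero. By the energy bound there are exactly two, and the corresponding limits are minimizers of charges $\pm1$. Call their centers $p^\pm$, and put
\[
\ell=\dist(p^+,p^-)\to\infty,\qquad r=\dist(\cdot,\{p^+,p^-\}),\qquad b=\sup|H|.
\]
The two limits exhaust the energy, so $\limsup_jY(u_j;\{r>R\})\to0$ as $R\to\infty$. This gives conclusion (a), except for $p\neq q$. It also lets us apply (F3) with $\rho=cr$. Hence $1-|\Phi|$, $\nabla\Phi$, $\nabla^2\Phi$, $d\beta$, $d^*\beta$ and $e-|\beta|^2$ are all $O(e^{-cr})$. By the Hodge decomposition and (F4),
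\begin{equation}\label{eq:pt}
|\beta-H|\leqslant C(1+r)^{-2},\qquad e\leqslant C\big((1+r)^{-4}+b^2\big).
\end{equation}

\emph{Step 2: the harmonic part.} We claim that on $M_\ep$
\begin{equation}\label{eq:low}
Y(u)\geqslant2m+\tfrac14\|H\|^2-C/\ell .
\end{equation}
Let $t=\theta\ell$, where $\theta>0$ is a small constant to be chosen, and use normal coordinates at $p^\pm$. Make $u$ abelian across $t/4<r<t/2$ by \eqref{eq:ab}. Then pull it back to $\RR^3$ by a radial map, with bounded derivative, which is the identity on $B_{t/2}$, sends the rest of $\RR^3$ into $\{t/2\leqslant r\leqslant t\}$, and equals $x\mapsto tx/|x|$ for $|x|\geqslant2t$.

The resulting configuration has charge $\pm1$, because $\int_{B_t}d\beta\to\pm4\pi$. Its energy outside $B_{t/2}$ is at most $Ct^3(t^{-2}+b)^2$. The metric differs from the Euclidean one by $O(\ep^2r^2)$, and $\ep t\leqslant C$. So \eqref{eq:pt} and the definition of $m$ give
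\[
m\leqslant Y(u;B_t(p^\pm))+C(t^{-1}+b^2t^3).
\]
Also by \eqref{eq:pt},
\[
Y(u;\{r>t\})\geqslant\int_{\{r>t\}}|\beta|^2\geqslant\tfrac12\|H\|^2-C(t^{-1}+b^2t^3).
\]
These constants do not depend on $\theta$, and $b^2t^3\leqslant C\theta^3\|H\|^2$ by \eqref{eq:H}. Fixing $\theta$ small proves \eqref{eq:low}.

Since $Y\leqslant2m+C\ep$ and $\ep\leqslant C/\ell$, we deduce that $\|H\|^2\leqslant C/\ell$. Therefore
\begin{equation}\label{eq:b}
b\,\ell^2\leqslant C(\ep\ell)^{3/2}.
\end{equation}
On $\RR^3$ this is trivial.

\emph{Step 3: the limiting field.} Divide the metric by $\ell^2$. For the rest of the proof, $r$ and all norms refer to the new metric. Pointed at $p^+$, the manifolds converge smoothly to $\RR^3$ if $\ep\ell\to0$, and otherwise to a rescaling of $(M,g)$. The centers converge to points $p,q$ at distance $1$.

We now have $|\beta|\leqslant Cr^{-2}+b\ell^2$. Away from $p$ and $q$, the forms $d\beta$ and $d^*\beta$ tend to zero locally uniformly. By elliptic estimates, $\beta$ converges to a form $\beta_0$, locally uniformly off $\{p,q\}$ and in $L^1_{\rm loc}$. By Step 1, $d\beta_0=4\pi(\delta_p-\delta_q)$. The current $d^*\beta_0$ is supported in $\{p,q\}$, and has order zero because $\beta_0=O(r^{-2})$ there. Being co-closed, it vanishes. Thus, on $M$, the form $B:=*\beta_0$ is as in conclusion (b). On $\RR^3$ it decays at infinity by \eqref{eq:b}, so
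\begin{equation}\label{eq:flat}
B=-d\big(|x-p|^{-1}-|x-q|^{-1}\big).
\end{equation}

\emph{Step 4: the force at $p$.} By \eqref{eq:Had}, near $p$ we have $B=-d(U/r)+w$ with $w$ smooth. We show that $w(p)=0$.

Take normal coordinates at $p^+$ and a constant vector $z$, and write $\partial_zg_{ab}=S_{abc}x^c+O(r^2)$. The vector field
\[
Z^a=z^a-\tfrac14(S_{abc}+S_{acb}-S_{bca})x^bx^c
\]
is even in $x$ and satisfies $|L_Zg|\leqslant Cr^2$, uniformly in $j$.

The stress-energy tensor of a solution on $N$ is
\[
2\ip{\iota_\cdot F,\iota_\cdot F}+2\ip{\nabla_\cdot\Phi,\nabla_\cdot\Phi}-e\,g_N,
\]
and it is divergence-free \cite[II.2]{JT}. Let $\cT$ be $\ell^2$ times this tensor. In the new metric, $|\cT|\leqslant Cr^{-4}$ near $p^+$ by \eqref{eq:pt} and \eqref{eq:b}. Off the poles, $\cT$ converges to $\cT_0=|B|^2g-2B\otimes B$. Apply the divergence theorem to $\cT(Z,\cdot)$ on $B_\tau(p^+)$ and let $j\to\infty$. For small $\tau$ we get
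\begin{equation}\label{eq:flux}
\Big|\int_{\partial B_\tau(p)}\cT_0(Z,\nu)\Big|\leqslant C\int_{B_\tau(p)}r^{-4}r^2\leqslant C\tau .
\end{equation}

In normal coordinates at $p$,
\[
B=r^{-2}dr+B'+w(p)+O(r),
\]
where the components of $B'$ are bounded and odd in $x$. The metric is even up to $O(r^3)$, and $\nu=x/r$ is odd. So the terms in the flux that are quadratic in $r^{-2}dr+B'$ integrate to $O(\tau)$ by parity. The cross term between $r^{-2}dr$ and $w(p)$ is $-2r^{-2}w(p)(z)$ to leading order. All remaining terms integrate to $O(\tau)$. Hence the flux tends to $-8\pi\,w(p)(z)$ as $\tau\to0$, and \eqref{eq:flux} gives $w(p)=0$.

For \eqref{eq:flat} we have $w=d|x-q|^{-1}$, which does not vanish at $p$. So the limit is not $\RR^3$. This means that $N_j=M_{\ep_j}$ and $\ep\ell\geqslant c$, so $p\neq q$ in $M$. Now \eqref{eq:low} gives $Y\geqslant2m-C\ep$. In the metric $g$, the equation $w(p)=0$ reads $h_0(p)=2\pi\,d_pW$. The same argument at $q$ completes the proof of (c).
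\end{proof}

\subsection{A lower bound for the gradient}\label{sec:layer}

\begin{lemm}\label{lem:layer}
There is $R_0$ such that for each $R\geqslant R_0$ there is $\delta\in(0,1)$ with the following property. If $\ep<\delta$, and $u\in X$ satisfies $Y(u)\leqslant2m+\delta$ and $R\leqslant s(u)\leqslant R+1$, then $\|dY(u)\|\geqslant\delta$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:charge}, $s$ is finite on each solution on $\RR^3$ with $k=0$. By Proposition~\ref{prop:bal}, it is bounded by some $s_0$ on those with $Y\leqslant2m$.

Suppose the assertion fails for some $R$. Apply Proposition~\ref{prop:dec}, with $\Lambda=2m+1$, to counterexamples $u_j$ for $\delta=1/j$. Since $s(u_j)$ is bounded, all $d_i$ vanish. About $p_j^i$, the pairs $(A_j,\Phi_j)$ converge weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^4_{\rm loc}$. This suffices to pass to the limit in $dY(u_j)(a,\phi)$ for smooth compactly supported $(a,\phi)$, and the norms $\|(a,\phi)\|_{u_j}$ are bounded. So each $v^i$ is, modulo gauge, a solution with $k=0$ and $Y\leqslant2m$. Part (c) of the proposition gives $R\leqslant C(\Lambda)(1+3s_0)$. Any larger $R_0$ will do.
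\end{proof}

\section{Existence of critical points}\label{sec:ex}

In \S\ref{sec:glue} we build families of monopole--antimonopole pairs whose energy reflects the Coulomb attraction. The three theorems are proved in \S\S\ref{sec:pf1}--\ref{sec:pf3}.

\subsection{Test configurations}\label{sec:glue}

\begin{lemm}\label{lem:model}
For large $t$ there are smooth configurations $v_t$ on $\RR^3$, depending smoothly on $t$, which are abelian with $\beta=\sigma$ outside $B_t$ and satisfy
\[
e(v_t)\leqslant C(1+|x|)^{-4},\qquad Y(v_t;B_t)\leqslant m-4\pi/t+Ct^{-2}.
\]
\end{lemm}

\begin{proof}
Let $v$ be a smooth minimizer of charge $1$. By (F3), $d\beta$ and $d^*\beta$ decay exponentially, together with their derivatives. The first has integral $4\pi$. The components of the second have integral zero, since it is co-closed. As $\beta\in L^2$, convolution with the Green kernel gives $\beta-\sigma=O(|x|^{-3})$, with the corresponding bounds on derivatives.

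Near infinity, the same holds for the closed form $\omega-\sigma$, where $\omega$ is the 't~Hooft form of $\hat\Phi$. Radial integration from infinity gives $\omega-\sigma=da$ with $a=O(|x|^{-2})$. Make $v$ abelian across $t/4<|x|<t/2$ by \eqref{eq:ab}. Then subtract $\chi a\otimes\hat\Phi$ from the connection, where $\chi$ rises from $0$ to $1$ across $t/2<|x|<t$. This defines $v_t$.

For $|x|\geqslant t/4$, both $e(v)$ and $e(v_t)$ equal $|x|^{-4}+O(|x|^{-5})$. Hence $Y(v_t)=m+O(t^{-2})$, of which $4\pi/t$ lies outside $B_t$.
\end{proof}

Fix $y\in M$. Let $P\subset M\setminus\{y\}$ be a compact submanifold, possibly with boundary, with the integral homology of a point. Put
\[
Q=\{(x,x')\in P\times M:\ x'\neq x,\ x'\neq y\}.
\]
Let $\fc\in H^2(Q;\ZZ)$ take the values $1$ and $-1$ on small spheres about $x$ and $y$ in each slice $M\setminus\{x,y\}$. On that slice, $4\pi\fc$ has a unique de Rham representative of the form
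\[
D_x=H_x-*dV_x,\qquad V_x=4\pi\ep\big(G(\cdot,x)-G(\cdot,y)\big),
\]
with $H_x$ harmonic on $M$. Here $*$ refers to $M_\ep$, whose Green function is $\ep G$. Write $\ell=\dist(x,y)$, and choose $t=t(x)$ smooth with $\frac12\ell^{2/3}\leqslant t\leqslant\ell^{2/3}$.

\begin{prop}\label{prop:glue}
Suppose that $\ep$ is small, and that for all $x\in P$ the distance $\ell$ exceeds a large constant and $\sup|H_x|\leqslant C_2\ell^{-2}$. Then there is a continuous map $P\to X$, $x\mapsto u_x$, with the following properties. Outside $B_t(x)\cup B_t(y)$, the configurations $u_x$ are abelian, and there the family satisfies $\Phi^*[S^2]=\fc$. Outside $B_{2t}(x)\cup B_{2t}(y)$ we have $\beta(u_x)=D_x$. Finally, with $C$ depending on $C_2$,
\begin{equation}\label{eq:upper}
Y(u_x)\leqslant2m-\frac{8\pi}{\ell}+C\ell^{-4/3}+\big(\|H_x\|+C\ep^{1/2}\big)^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Construction.} Since $M$ is parallelizable, we may choose oriented normal coordinates depending smoothly on their center. Let $r=\dist(\cdot,\{x,y\})$. In what follows, upper signs refer to $x$ and lower signs to $y$.

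By \eqref{eq:Had}, (F4) and $\ep\leqslant C/\ell$, we have $|D_x\mp\sigma|\leqslant C\ell^{-2}$ for $r\leqslant2t$. Radial integration gives $D_x\mp\sigma=da_\pm$ with $|a_\pm|\leqslant Cr\ell^{-2}$. Put $D'_x=D_x-d(\chi a_+)-d(\chi a_-)$, where $\chi=1$ for $r\leqslant3t/2$ and $\chi=0$ for $r\geqslant2t$. Then $D_x'=\pm\sigma$ for $r\leqslant3t/2$, and $|D'_x-D_x|\leqslant C\ell^{-2}$.

Place $v_t$ on $B_{2t}(x)$, and place $v_t$ with its Higgs field reversed on $B_{2t}(y)$. Over $\{r>t\}\subset P\times M$, take $\cL\oplus\cL^{-1}$ with $c_1(\cL)=\fc$ and the diagonal unit Higgs field. Each of the two shells $\{t<r<2t\}$ is homotopy equivalent to $P\times S^2$, so a line bundle on it is determined by its degree. We may therefore identify $\cL$ there with the corresponding eigenbundle of the model. This defines an $SU(2)$-bundle over $P\times M$. It is trivial, because it is trivial over one slice and the pair $(P\times M,\text{slice})$ has no cohomology.

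By a partition of unity, choose connections on $\cL$ along the slices which agree with the models for $r<3t/2$. Call the resulting abelian fields $\beta'_x$. The form $D'_x-\beta'_x$ is exact on $\{r>t\}$ and vanishes for $r<3t/2$. Its extension by zero is exact on $M$, since removing balls is injective on $H^2$. The Green operator provides a primitive depending smoothly on $x$. Subtracting differentials of cut-off potentials, we obtain a primitive $a_x$ which vanishes for $r\leqslant5t/4$. Adding $a_x\otimes\Phi$ to the connection gives $u_x$, with $\beta(u_x)=D'_x$ for $r>t$.

\emph{Energy.} The metric on each ball $B_t$ is Euclidean up to $O(\ep^2r^2)$. By Lemma~\ref{lem:model}, each ball contributes at most
\[
m-4\pi/t+Ct^{-2}+C\ep^2t .
\]
Outside the balls,
\[
\int_{\{r>t\}}|D'_x|^2\leqslant\int_{\{r>t\}}|D_x|^2+Ct\ell^{-2}.
\]
The function $V_x$ is harmonic in $\{r>t\}$. On the two boundary spheres it equals $\pm(t^{-1}-\ell^{-1})+O(\ep+t\ell^{-2})$, while $-\partial_rV_x$ is $O(t^{-2})$ and has integral $\pm4\pi$. Green's formula gives
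\[
\int_{\{r>t\}}|dV_x|^2=\frac{8\pi}t-\frac{8\pi}\ell+O(\ep+t\ell^{-2}).
\]
By \eqref{eq:H} and (F4), $\int|H_x||dV_x|\leqslant C\ep^{1/2}\|H_x\|$. The errors $t^{-2}$, $t\ell^{-2}$ and $\ep^2t$ are all $O(\ell^{-4/3})$. Summing, we obtain \eqref{eq:upper}.
\end{proof}

\subsection{Monopole--antimonopole pairs}\label{sec:pf1}

Let $L$ be a large constant. We choose $P$ and $\fc$ according to the topology of $M$.

\emph{Case 1: $H_1(M;\ZZ)\neq0$.} Fix an embedded closed curve $\gamma$ through $y$ with non-zero homology class, and let $P$ be the arc $\gamma\setminus B_L(y)$. Let $\gamma_x$ be the subarc running from $y$ to $x$. Let $\fc$ be the class dual to $\bigcup_x\{x\}\times\gamma_x$ in $Q$, with the sign required above. For harmonic $1$-forms $\alpha$ we have $\int H_x\wedge\alpha=\pm4\pi\int_{\gamma_x}\alpha$. So $[H_x]$ is bounded, and \eqref{eq:H} gives
\[
\|H_x\|^2\leqslant C\ep,\qquad \sup|H_x|\leqslant C\ep^2\leqslant C_2\ell^{-2},
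\]
with constants independent of $L$.

\emph{Case 2: $H_1(M;\ZZ)=0$.} Let $P=M\setminus B_L(y)$, which has the homology of a point. By the Thom isomorphism for $(P\times M,Q)$ and the five lemma, restriction to a slice gives $H^2(Q;\ZZ)\cong H^2(M\setminus\{x,y\};\ZZ)\cong\ZZ$. Let $\fc$ be the appropriate generator. Here $H_x=0$.

In both cases we fix $L$ so large that \eqref{eq:upper} gives, with $\delta_1=\pi/L$ and for small $\ep$,
\begin{equation}\label{eq:family}
\max_{x\in P}Y(u_x)\leqslant2m+C\ep,\qquad\max_{x\in\partial P}Y(u_x)\leqslant2m-2\delta_1 .
\end{equation}

\begin{lemm}\label{lem:top}
Given $R$, the following holds for small $\ep$. If $x\mapsto\tilde u_x$ is a continuous map $P\to\{Y\leqslant2m+1\}$ with $\tilde u_x=u_x$ on $\partial P$, then $\max_Ps(\tilde u_x)>R$.
\end{lemm}

\begin{proof}
Let $x\in\partial P$. Outside $B_{2L}(y)$ the configuration $u_x$ is abelian. There $|\xi|\leqslant C$ by Lemma~\ref{lem:core}(a), and $(\Delta+1)|\xi|\leqslant0$ by Kato's inequality. On a ball $B_\rho(x')$ in this region, comparison with $C\rho^{-2}(\dist(\cdot,x')^2+C)$ gives $|\xi(x')|\leqslant C\rho^{-2}$. So there is a ball $B\supset B_{2L}(y)$, of radius independent of $\ep$, outside which $|\xi|<\frac12$. Thus $K(u_x)\subset B$, the degree of $B$ is zero, and $n^*[S^2]=\fc$ on $\partial P\times(M\setminus B)$.

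This class is not the restriction of any class in $H^2(P\times M;\ZZ)$. In Case 1 it is $0$ over one endpoint of $P$, while over the other it is dual to $\pm[\gamma]$, and hence non-zero in $H^2(M\setminus B;\ZZ)\cong H^2(M;\ZZ)$. In Case 2, pick $x'\notin B$. Then $P\times\{x'\}$ meets the complement of $Q$ transversally, and only at $(x',x')$. So $\fc$ takes the value $\pm1$ on $\partial P\times\{x'\}$, which bounds in $P\times M$.

Suppose now that $s(\tilde u_x)\leqslant R$ on $P$. We construct such an extension, and so reach a contradiction. Corollary~\ref{cor:neutral}(b) covers each core by balls of degree zero. By continuity of $\Psi$, the same balls serve for nearby $x$. Triangulate $P$ finely. Then each vertex $a$ has a union $U_a$ of disjoint closed balls of degree zero whose interior contains $K(\tilde u_x)$ for all $x$ in the closed star of $a$. For $a\in\partial P$ we may take $U_a=\overline B$.

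By induction on dimension, assign to each simplex $\Sigma$ a union $U_\Sigma$ of disjoint closed balls containing $U_{\Sigma'}$ for all faces $\Sigma'$ of $\Sigma$. To do so, repeatedly replace two intersecting balls by one containing both, whose radius is the sum of theirs. For $\Sigma\subset\partial P$ take $U_\Sigma=\overline B$. All radii are bounded independently of $\ep$ and of the triangulation, so the balls are embedded when $\ep$ is small.

We now define $\tilde n:P\times M\to\mathbb{CP}^\infty\supset S^2$ by induction over simplices, with $\tilde n=n$ on $\Sigma\times(M\setminus\operatorname{int}U_\Sigma)$. For each ball $B'$ of $U_\Sigma$, the map is already defined on the sphere $\partial(\Sigma\times B')$, of dimension $\dim\Sigma+2$. If $\dim\Sigma=0$ it extends because the degree is zero. Otherwise it extends because $\pi_i(\mathbb{CP}^\infty)=0$ for $i\geqslant3$. The pull-back by $\tilde n$ of the generator of $H^2(\mathbb{CP}^\infty;\ZZ)$ is the desired extension.
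\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Fix $R\geqslant R_0$. Let $\delta$ be given by Lemma~\ref{lem:layer}, and let $C_1$ be the constant in \eqref{eq:Lip} for $\Lambda=2m+1$. Put $\delta'=\min\{\delta_1,\delta/(2C_1)\}$. By Corollary~\ref{cor:neutral}(a), there is $R'>R+1$ such that $s>R'$ implies $Y>2m-\delta'$ for small $\ep$.

Let $\tilde\varphi_T$ be the flow of $-\zeta(Y)\operatorname{grad}Y$, where $\zeta:\RR\to[0,1]$ is smooth, equals $0$ below $2m-2\delta_1$, and equals $1$ above $2m-\delta_1$. By \eqref{eq:family}, it fixes $u_x$ for $x\in\partial P$. Take $\ep$ small in terms of $R$. By Lemma~\ref{lem:top}, for every $T$ there is $x\in P$ with $s(\tilde\varphi_Tu_x)>R'$.

On $[0,T]$, the energy along this trajectory lies in $(2m-\delta',2m+C\ep]$. So it is a true gradient trajectory, and it loses less than $\delta/C_1$ in energy. It follows that $s>R$ throughout. Otherwise the trajectory would cross the layer $\{R\leqslant s\leqslant R+1\}$. By \eqref{eq:Lip} the crossing would have length at least $1/C_1$, and by Lemma~\ref{lem:layer} it would cost energy at least $\delta/C_1$.

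At some time in $[0,T]$ we have $\|dY\|^2\leqslant\delta/(C_1T)$. Letting $T\to\infty$ and using (F1), we obtain a solution with
\[
s\geqslant R,\qquad Y\leqslant2m+C\ep ,
\]
where $C$ is the constant in \eqref{eq:family} and does not depend on $R$.

Since $R$ was arbitrary, we can choose such solutions $u_\ep$, for all small $\ep$, with $s(u_\ep)\to\infty$. They are irreducible because $\kappa\not\equiv0$. Proposition~\ref{prop:bal} applies along every sequence $\ep\to0$ and gives the remaining assertions.
\end{proof}

\subsection{Prescribing the harmonic part}\label{sec:pf2}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
All estimates below are uniform in $h$. Write $E=\|h\|^2_{L^2(g)}$.

\emph{The loop.} Let $P=\{x\}$ with $\dist(x,y)=L$. As $\fc$ varies, $[H_x]$ ranges over a coset of $\Gamma$. Choose $\fc$ so that $[H_x]$ is within a bounded distance of $\ep^{-1/2}[*_gh]$. Then $\sup|H_x|\leqslant C\ep^{3/2}\leqslant L^{-2}$ for small $\ep$, so Proposition~\ref{prop:glue} applies with $C_2=1$. For a large fixed $L$ it gives $u=(\nabla,\Phi)$ with
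\[
Y(u)\leqslant E+2m-2\delta_1,\qquad\delta_1=\pi/L .
\]
Moreover $[H(u)]=[H_x]+O(\ep)$, because $\beta(u)-D_x$ is bounded in $L^1$.

Let $\chi$ be a radial cutoff equal to $1$ on $B_t(x)$ and to $0$ outside $B_{2t}(x)$. Put
\[
u^\theta=(\nabla-\theta\,d\chi\otimes\Phi,\ \Phi),\qquad0\leqslant\theta\leqslant2\pi .
\]
Since $u$ is abelian on the support of $d\chi$, neither $e$ nor $\beta$ depends on $\theta$. We have $u^{2\pi}=\rg\cdot u^0$, where $\rg=\exp(2\pi\chi\Phi)$ outside $B_t(x)$ and $\rg=-1$ inside. The map $\rg:M\to SU(2)$ is a suspension of $\Phi|_{\partial B_t(x)}$, so it has degree $\pm1$.

\emph{The flux is trapped.} We claim that $[H(\varphi_Tu^\theta)]$ stays within a bounded distance of $[H(u)]$. We may assume $b_1(M)>0$. Let $10\tau$ be the least distance between points of $\Gamma$. As long as $|[H]-[H(u)]|\leqslant3\tau$, we have by \eqref{eq:H}
\begin{equation}\label{eq:trap}
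\|H\|^2=E+O(\ep^{1/2}),\qquad Y-\|H\|^2\leqslant2m-\delta_1 .
\end{equation}
By Corollary~\ref{cor:neutral}, $s$ is then bounded and $[H]$ lies within $\tau$ of $\Gamma$. By continuity, $[H]$ stays within $\tau$ of a single lattice point. So $|[H]-[H(u)]|$ never reaches $3\tau$. This proves the claim, and \eqref{eq:trap} holds for all $T$ and $\theta$.

\emph{The core persists.} Suppose that for some $T$ all the cores $K(\varphi_Tu^\theta)$ are empty. We obtain a homotopy $n_\theta:M\to S^2$, and $n_{2\pi}=\rg\,n_0\,\rg^{-1}$ by equivariance. By homotopy lifting, $n_\theta=\rg_\theta n_0\rg_\theta^{-1}$ for a continuous family $\rg_\theta:M\to SU(2)$ with $\rg_0=1$. The map $\rg_{2\pi}^{-1}\rg$ has degree $\pm1$ and commutes with $n_0$. It therefore factors through
\[
(\RR/4\pi\ZZ)\times S^2\to SU(2),\qquad(\vartheta,n)\mapsto\exp(\vartheta n).
\]
This last map has even degree, since a generic point has two preimages. This is a contradiction.

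By \eqref{eq:gap} and \eqref{eq:trap}, there is thus $\delta_2>0$ such that the sets $\{\theta:Y(\varphi_Tu^\theta)\geqslant E+\delta_2\}$ are non-empty for all $T$. They are compact and nested, so they have a common point. Applying (F1) along the corresponding trajectory, we obtain a solution with
\[
E+\delta_2\leqslant Y\leqslant E+2m-2\delta_1,\qquad \big|[H]-\ep^{-1/2}[*_gh]\big|\leqslant C,\qquad s\leqslant C .
\]

These are the asserted estimates. A solution with $\nabla\Phi\equiv0$ either has $\Phi\equiv0$ and $Y\geqslant c\ep^{-3}$, or is abelian with $Y=\|H\|^2$. So ours is irreducible. The bound on $s$ says that $|\int f\kappa_\ep|\leqslant C\ep\operatorname{Lip}_gf$, whence $\kappa_\ep\rightharpoonup0$. Finally, in \eqref{eq:limit} the harmonic form is $h$, and $\sum\Theta(x)\geqslant\delta_2$.
\end{proof}

\subsection{Multiplicity}\label{sec:pf3}

\begin{lemm}\label{lem:odd}
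For each $\nu\in\mathbb N$ and small $\ep$ there is a continuous map $S^\nu\to X$, $z\mapsto(\nabla_z,\Phi_z)$, with $(\nabla_{-z},\Phi_{-z})=(\nabla_z,-\Phi_z)$ and $Y\leqslant C(\nu)$.
\end{lemm}

\begin{proof}
Regard $S^\nu$ as the boundary of the cross-polytope, and fix a bi-Lipschitz triangulation of $(M,g)$. Subdivide the product cell complex $S^\nu\times M$ barycentrically. The involution $(z,x)\mapsto(-z,x)$ is simplicial, and no simplex contains a vertex together with its image.

Choose values in $\RR^3$ at the vertices, generically subject to being odd, and extend linearly to a map $f$. On every top-dimensional simplex, $\partial_xf$ is then invertible. There are finitely many simplices, so
\begin{equation}\label{eq:vol}
\vol_g\{x:|f(z,x)|\leqslant\rho\}\leqslant C\rho^3\qquad\text{for all $z$ and all $\rho>0$}.
\end{equation}

Mollifying in $x$, we obtain an odd map $f_\ep$ with $|f_\ep-f|\leqslant\ep$ and $|d_xf_\ep|_g\leqslant C$. Let $\psi:\RR^3\to\overline{B_1}$ be smooth and odd, with $\psi(a)=a/|a|$ for $|a|\geqslant1$. Set
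\[
\Phi_z=\psi\big(f_\ep(z,\cdot)/\ep\big),\qquad\nabla_z=d+[d\Phi_z,\Phi_z].
\]
This configuration is abelian where $|f|>2\ep$, and $|F|\leqslant C|d\Phi_z|^2$ everywhere. So on $M_\ep$ we have $e\leqslant C(1+|f|/\ep)^{-4}$. By \eqref{eq:vol}, its integral is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If $b_1(M)>0$, apply Theorem~\ref{thm:harm} to harmonic forms with $\|h\|_{L^2}^2=2mi$, for $i=1,\dots,J$.

Suppose $b_1(M)=0$, and let $\Lambda>0$. Choose distinct points $x_1,\dots,x_I\in M$ with $I>\Lambda/c$, where $c=c(\Lambda)$ is the constant in Lemma~\ref{lem:core}(b). Let $u_z$ be the family of Lemma~\ref{lem:odd} with $\nu=3I$. For each $T$, the map
\[
S^{3I}\to\RR^{3I},\qquad z\mapsto\big(\Psi(\varphi_Tu_z)(x_i)\big)_{i=1}^I,
\]
is continuous and odd. By the Borsuk--Ulam theorem it has a zero. For small $\ep$, Lemma~\ref{lem:core}(b) gives $Y(\varphi_Tu_z)>\Lambda$ at that zero.

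As in \S\ref{sec:pf2}, some trajectory stays in $\{Y\geqslant\Lambda\}$ for all time, and we obtain a solution with $\Lambda\leqslant Y\leqslant C(3I)$. It is irreducible, since $H=0$, so that the other solutions have $Y=0$ or $Y\geqslant c\ep^{-3}$. Repeating the argument with $C(3I)+1$ in place of $\Lambda$, and continuing in this way, we obtain $J$ distinct energies.
\end{proof}

\end{document}
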